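\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newtheorem{example}[thm]{Example}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\disc}{disc}

\begin{document}

\title[Galois groups with abelian Sylow subgroups]{Computing Galois groups with abelian Sylow subgroups and applications to composita of number fields of small degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

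\begin{abstract}
No polynomial-time algorithm is known for the Galois group of a polynomial over $\QQ$, even when that group is solvable. Assuming the generalized Riemann hypothesis, we give a deterministic one for all polynomials whose Galois group has abelian Sylow subgroups. Such groups can have exponential order, arbitrarily large derived length and nonabelian composition factors. The method is to recover the group from its orbits on pairs, in a suitable action, together with the linear relations among cyclic characters of number fields of small degree. The hypothesis enters only through the running time, and for groups of odd order a randomized version is unconditional. With one more step we compute, again under the hypothesis, the Galois group of a product of any number of polynomials of degree at most $7$.
\end{abstract}

\maketitle

\section{Introduction}

Much of algorithmic number theory rests on the theorem of Lenstra, Lenstra and Lov\'asz \cite{LLL} that a rational polynomial can be factored in polynomial time. Throughout this paper $f\in\ZZ[t]$ is monic and squarefree of degree $n$, its splitting field is $L\subseteq\CC$, and
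\[
G=\Gal(L/\QQ).
\]
To factor $f$ is to find the orbits of $G$ on its roots. Our subject is the group itself. To \emph{compute} $G$ will mean to list complex approximations that isolate the roots of $f$, together with permutations of these roots that generate $G$. Running times are measured against $\|f\|$, the number of bits in the full list of coefficients of $f$.

The most direct approach is to construct $L$, and it leads to the following result.

\begin{thm}[Landau \cite{Landau}]
The group $G$ can be computed in time polynomial in $\|f\|$ and $|G|$.
\end{thm}

Since $|G|$ may be exponential in $n$, later work has concentrated on properties of $G$ that can be read from small subfields of $L$. Landau and Miller \cite{LM} decide in polynomial time whether $G$ is solvable. Arvind and Kurur \cite{AK06} do the same for nilpotence, and they find the primes dividing $|G|$ when the nonabelian composition factors are bounded. The resolvent methods of \cite{Stauduhar,FK} compute $G$ very well in practice, but no polynomial bound is known for them. The basic problem therefore remains.

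\begin{question}[see {\cite[\S3]{Lenstra}}]\label{ques:main}
Can $G$ be computed in time polynomial in $\|f\|$?
\end{question}

For groups of exponential order, the closest earlier result that we know of concerns reducible polynomials with abelian group. Here and below, GRH denotes the Riemann hypothesis for Dedekind zeta functions.

\begin{thm}[Arvind--Kurur \cite{AK03}]\label{thm:AK}
Assume GRH. If $G$ is abelian, then it can be computed in randomized polynomial time.
\end{thm}

We will replace abelian groups by the following much larger class, whose solvable members were studied by Taunt \cite{Taunt}.

\begin{defn}
A finite group is an {\bfseries A-group} if all of its Sylow subgroups are abelian.
\end{defn}

Subgroups, quotients and direct products of A-groups are A-groups. Examples are $S_3$, $A_4$ and $A_5$, the affine group of a finite field, and iterated wreath products of abelian groups of pairwise coprime orders. The last family contains transitive groups of exponential order and of any derived length. Our main theorem answers Question \ref{ques:main} for this class, under GRH.

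\begin{thm}\label{thm:main}
There is a deterministic algorithm which, given $f$, either computes $G$ or correctly reports that $G$ is not an A-group. Under GRH it runs in polynomial time.
\end{thm}

The proof treats one prime at a time, so it also gives information about groups outside the class. Recall that a \emph{section} of a group is a quotient of a subgroup. We write $\Alt(d)$ for the alternating group of degree $d$.

\begin{thm}\label{thm:sylow}
Fix $d\geq5$. There is a deterministic algorithm which, given $f$ such that $G$ has no section $\Alt(d)$ and a prime $p$ such that the Sylow $p$-subgroups of $G$ are abelian, computes the order of these subgroups. Under GRH it runs in polynomial time.
\end{thm}

For instance, whenever $G$ is solvable we obtain the exact power of every prime $p>\sqrt n$ in $|G|$. In both theorems the output is correct unconditionally. If random choices are allowed, then only real zeros of quadratic zeta functions affect the running time. Let $\delta(f)$ be the largest number in $(0,1]$ such that no quadratic subfield of $L$ has a zeta function vanishing in the interval $(1-\delta(f),1)$.

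\begin{thm}\label{thm:random}
The algorithms of Theorems \ref{thm:main} and \ref{thm:sylow} have randomized versions which never err and whose expected running time is, unconditionally, polynomial in $\|f\|$ and $1/\delta(f)$. In particular, the expected time is polynomial in $\|f\|$ when $|G|$ is odd.
\end{thm}

Theorem \ref{thm:main} covers every product of cubics, but not every product of quartics. One further step takes us to degree $7$.

\begin{thm}\label{thm:seven}
Assume GRH. If every irreducible factor of $f$ has degree at most $7$, then $G$ can be computed in deterministic polynomial time.
\end{thm}

We do not answer Question \ref{ques:main} in general, or even for all solvable groups. Remark \ref{rem:eight} explains where the method stops.

Section \ref{sec:groups} contains the group theory. We let $G$ act on the embeddings of fields built from Galois steps with simple groups, and we compare $G$ with the largest group having the same orbits on pairs. The two groups differ only in their cyclic composition factors. Section \ref{sec:tools} collects the algorithmic and analytic results that we need. Section \ref{sec:relations} finds the linear relations among cyclic characters and attaches a resolvent of small degree to each. In Section \ref{sec:A} we show that these resolvents remove all the surplus cyclic factors when $G$ is an A-group. Theorem \ref{thm:seven} is proved in Section \ref{sec:seven}, which ends with an application to composita (Corollary \ref{cor:composita}).

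Several of our ingredients are borrowed. The towers come from Landau and Miller \cite{LM}. The group defined by the orbits on pairs is Wielandt's $2$-closure \cite{Wielandt}, and computing it inside an iterated wreath product follows \cite{EP}. Descending from an overgroup by resolvents is Stauduhar's method \cite{Stauduhar}, and invariants built from monomial representations appear in \cite{Elsenhans}. The use of small primes to find relations among characters is familiar from the number field sieve \cite{Adleman,BLP}, and generating $G$ by Frobenius elements is the method behind Theorem \ref{thm:AK}.

\section{Groups acting on towers of fields}\label{sec:groups}

We first make a general study of the action of $G$ on a system of towers. We then specialize to abelian Sylow subgroups in Section \ref{sec:abelian} and to subgroups of $S_7$ in Section \ref{sec:S7}. The commutator subgroup of a group $H$ is written $H'$.

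\subsection{Simple towers and the $2$-closure}

For a subfield $E\subseteq L$ let $X_E$ be the set of embeddings $E\to\CC$. The group $G$ acts transitively on $X_E$ from the left, and $\Aut(E)$ acts from the right.

\begin{defn}
A {\bfseries simple tower} is a chain $\QQ=E_0\subset E_1\subset\cdots\subset E_r$ in which each $E_i/E_{i-1}$ is Galois with simple group. We call $E_r$ its {\bfseries top field}. A {\bfseries system of towers} for $L$ is a finite list of simple towers in $L$ such that the conjugates of their top fields generate $L$.
\end{defn}

Fix such a system, and let $X$ be the disjoint union of the sets $X_{E_i}$ over all towers and all $i$. Then $G$ acts faithfully on $X$. For $x\in X_{E_i}$ with $i\geq1$, we call the restriction $x^-\in X_{E_{i-1}}$ the \emph{parent} of $x$, and $T_x=\Gal(E_i/E_{i-1})$ the \emph{type} of $x$.

\begin{defn}
The {\bfseries $2$-closure} $\Gamma$ is the group of all permutations of $X$ that preserve every orbit of $G$ on $X\times X$.
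\end{defn}

\begin{example}
Let $a_1,\dots,a_{m-1}$ be distinct primes, where $m\geq3$, and let $a_m$ be their product. For $f=\prod_j(t^2-a_j)$ and the towers $\QQ\subset\QQ(\sqrt{a_j})$ we have $\Gamma\simeq(\ZZ/2\ZZ)^m$, and $G$ has index $2$ in $\Gamma$. No tuple of fewer than $m$ roots detects the difference.
\end{example}

\begin{lemma}\label{lem:closure}
Let $F$ and $\widetilde F$ be subfields of top fields of the system.
\begin{enumerate}
\item[\rm(1)] The action of $G$ on $X_F$ extends to $\Gamma$, compatibly with restriction of embeddings, and this action commutes with $\Aut(F)$.
\item[\rm(2)] The groups $G$ and $\Gamma$ have the same orbits on $X_F\times X_{\widetilde F}$.
\item[\rm(3)] Suppose that $\widetilde F/F$ is Galois, $G\leq H\leq\Gamma$ and $y\in X_F$. Then the stabilizer $H_y$ induces a regular group isomorphic to $\Gal(\widetilde F/F)$ on the fiber of $X_{\widetilde F}$ over $y$.
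\end{enumerate}
\end{lemma}

\begin{proof}
Let $E\supseteq F$ be a top field and $s\in\Aut(F)$. The condition $x|_F\circ s=y|_F$ is a $G$-invariant binary relation on $X_E$, so $\Gamma$ preserves it. The same holds for the relation between a point and its parent. This gives (1). Part (2) follows by restriction from the top fields. The fiber in (3) is a principal homogeneous set for $\Gal(\widetilde F/F)$, so the permutations commuting with this group form a regular group isomorphic to it. The subgroup $G_y$ is already transitive on the fiber.
\end{proof}

Let $G\leq H\leq\Gamma$. By the lemma, $H_x$ is normal in $H_{x^-}$ with quotient $T_x$. Hence all point stabilizers, and all their intersections, are subnormal in $H$.

Number the points of $X$ as $x_1,x_2,\dots$, with every parent before its children. For a normal subgroup $K$ of $H$, let $K_{(j)}$ be the pointwise stabilizer of $x_1,\dots,x_j$ in $K$. A point without a parent is fixed by $\Gamma$. For any other point $x_j$, the group $K_{(j-1)}$ is subnormal in $H_{x_j^-}$, and so
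\begin{equation}\label{eq:chain}
K_{(j-1)}/K_{(j)}\ \text{ is trivial or isomorphic to }\ T_{x_j}.
\end{equation}
Apart from repetitions, the $K_{(j)}$ thus form a composition series of $K$.

\begin{lemma}\label{lem:orbits}
Let $K$ be normal in $H$, where $G\leq H\leq\Gamma$, and let $p$ be a prime. Then $K$ has a composition factor of order $p$ if and only if $|Kx|>|Kx^-|$ for some $x$ with $|T_x|=p$. In particular, this depends only on the orbits of $K$ on $X$.
\end{lemma}

\begin{proof}
The ratio $|Kx|/|Kx^-|$ is the index $[K_{x^-}:K_x]$. If it equals $p$, then it gives a composition factor, because $K_{x^-}$ is subnormal in $K$. Conversely, a factor of order $p$ in \eqref{eq:chain} has $|T_{x_j}|=p$ and provides an element of $K$ that fixes $x_j^-$ and moves $x_j$.
\end{proof}

\subsection{Nonabelian composition factors}

For a finite group $H$, let $\nu(H)$ be the product of the orders of its nonabelian composition factors, and let $m_p(H)$ be the number of its composition factors of order $p$. Thus
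\begin{equation}\label{eq:order}
|H|=\nu(H)\prod_p p^{m_p(H)}.
\end{equation}
The next lemma is a standard fact about subnormal subgroups.

\begin{lemma}\label{lem:subnormal}
Let $\varphi$ be a homomorphism from a finite group $H$ to a nonabelian simple group $T$. If $A$ and $B$ are subnormal in $H$ and $\varphi(A)=\varphi(B)=T$, then $\varphi(A\cap B)=T$.
\end{lemma}

\begin{proof}
By induction along a subnormal chain from $H$ to $A$, we may assume that $A$ is normal. A sufficiently long commutator $[A,B,\dots,B]$ then lies in $A\cap B$, and its image is $[T,T,\dots,T]=T$.
\end{proof}

\begin{prop}\label{prop:nonabelian}
Let $G\leq H\leq\Gamma$. Then $\nu(H)=\nu(G)$. Moreover, in any quotient $\overline H$ of $H$, the image of $G$ contains every nonabelian minimal normal subgroup of $\overline H$.
\end{prop}

\begin{proof}
Let $x=x_j$ have nonabelian type. The group $H_{(j-1)}$ is the intersection of the subnormal subgroups $H_{x^-}\cap H_{x_i}$ of $H_{x^-}$ with $i<j$. By Lemma \ref{lem:subnormal}, it maps onto $T_x$ if and only if each of these does. That is to say, for each $i<j$ the orbit of $(x,x_i)$ must be $|T_x|$ times as large as the orbit of $(x^-,x_i)$. This condition does not depend on $H$, so \eqref{eq:chain} gives $\nu(H)=\nu(G)$.

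Now let $V$ be a nonabelian minimal normal subgroup of $\overline H$. Choose a chief series of $H$ through the preimages of $1$ and $V$, and intersect it with $G$. Each factor $U$ of the resulting series of $G$ embeds in the corresponding chief factor $\widetilde U$ of $H$. If $\widetilde U$ is abelian, then $\nu(U)=\nu(\widetilde U)=1$. Otherwise $\nu(U)\leq|U|\leq|\widetilde U|=\nu(\widetilde U)$. Since $\nu(G)=\nu(H)$, we must have $U=\widetilde U$ for every nonabelian factor, and in particular for $V$.
\end{proof}

\subsection{Abelian Sylow subgroups}\label{sec:abelian}

We use the following consequence of the transfer \cite[IV.2.2]{Huppert}. If $S$ is a Sylow subgroup of a finite group $H$, and $Z(H)$ is the center, then
\begin{equation}\label{eq:transfer}
S\cap Z(H)\cap H'\leq S'.
\end{equation}

\begin{defn}
Let $N_p(H)$ be the subgroup of $H$ generated by its Sylow $p$-subgroups. We say that $H$ is of {\bfseries abelian type at $p$} if $N_p(H)'$ has no composition factor of order $p$.
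\end{defn}

Note that $H/N_p(H)$ has order prime to $p$ and that $N_p(H)/N_p(H)'$ is a $p$-group.

\begin{lemma}\label{lem:type}
A finite group with abelian Sylow $p$-subgroups is of abelian type at $p$.
\end{lemma}

\begin{proof}
Let $H$ be the group and put $N=N_p(H)$. If the claim fails, there is a chief factor $A/B$ of $H$ of $p$-power order with $A\leq N'$. It lies in every Sylow $p$-subgroup of $H/B$. These subgroups are abelian and generate $N/B$, so $A/B$ is central in $N/B$. Now \eqref{eq:transfer}, applied to $N/B$, shows that $A/B$ is trivial, which is absurd.
\end{proof}

The following proposition needs no hypothesis on $G$. For a top field $E$ and a prime $p$, put
\[
E^0=E\cap L^{N_p(G)},\qquad E^1=E\cap L^{N_p(G)'}.
\]

\begin{prop}\label{prop:fields}
With this notation the following hold.
\begin{enumerate}
\item[\rm(1)] The field $E^0$ is the top of a simple tower, and $\Gamma$ acts on $X_{E^0}$ through a group of order prime to $p$.
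\item[\rm(2)] The extension $E^1/E^0$ is abelian of $p$-power degree.
\item[\rm(3)] The fibers of $X_E\to X_{E^0}$ are the orbits of $N_p(G)$, and also those of $N_p(\Gamma)$. The fibers of $X_E\to X_{E^1}$ are the orbits of $N_p(G)'$, and also those of $N_p(\Gamma)'$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $N=N_p(G)$ and $U=\Gal(L/E)$, so that $E^0$ and $E^1$ are the fixed fields of $UN$ and $UN'$. Since $U$ is subnormal in $G$, so are these two groups.

The index of $UN$ is prime to $p$. Hence $E^0$ is the top of a simple tower whose steps have degree prime to $p$. By Lemma \ref{lem:closure}, the image of $\Gamma$ on $X_{E^0}$ lies in the iterated wreath product of the groups of these steps. This proves (1).

The subgroup $UN'$ is subnormal of $p$-power index in $UN$, so it contains all elements of $UN$ of order prime to $p$. These elements and $N'$ generate a normal subgroup $B$ of $UN$. The quotient $UN/B$ is a $p$-group, so it is the image of the Sylow $p$-subgroup $N/N'$ of $UN/N'$. It is therefore abelian, and (2) follows because $B\leq UN'$.

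For $G$, part (3) is Galois theory. We have $N\leq N_p(\Gamma)$, and $N_p(\Gamma)$ acts trivially on $X_{E^0}$ by (1). By (2) and Lemma \ref{lem:closure}(3), it then acts on $X_{E^1}$ through an abelian group, so $N_p(\Gamma)'$ acts trivially there. This gives (3) for $\Gamma$.
\end{proof}

Every point of $X$ is a restriction of an embedding of a top field. Part (3) and Lemma \ref{lem:orbits} therefore give the following.

\begin{cor}\label{cor:type}
The group $G$ is of abelian type at $p$ if and only if $\Gamma$ is.
\end{cor}

\subsection{The case of subgroups of $S_7$}\label{sec:S7}

The Sylow $p$-subgroups of $S_7$ are abelian for odd $p$. For $p=2$ they are isomorphic to $D_4\times\ZZ/2\ZZ$, where $D_4$ is dihedral of order $8$.

\begin{lemma}\label{lem:S7}
Let $P\leq S_7$ and let $A/B$ be an abelian chief factor of $P$. Write $O^2(P)$ for the subgroup generated by the elements of odd order.
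\begin{enumerate}
\item[\rm(1)] If $C$ is a normal subgroup of $P$ that centralizes $A/B$, and $A\leq C'$, then $|A/B|=2$.
\item[\rm(2)] If $A\leq O^2(P)$, then $|A/B|\neq2$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the inclusion \eqref{eq:transfer} places $A/B$ in the commutator subgroup of a Sylow subgroup of $C/B$, and this has order at most $2$.

For (2), suppose that $V=A/B$ has order $2$, and put $Q=O^2(P)/B$. Then $Q/Q'$ has odd order, so $V\leq Z(Q)\cap Q'$. By \eqref{eq:transfer}, we have $V\leq S'$ for a Sylow $2$-subgroup $S$ of $Q$. Thus $S$ is a nonabelian section of $D_4\times\ZZ/2\ZZ$. It is therefore $D_4$ or $D_4\times\ZZ/2\ZZ$, and $V=S'$. In both cases $\Aut(S)$ is a $2$-group, so the normalizer of $S$ in $Q$ centralizes $S/V$. By Burnside's theorem \cite[IV.2.6]{Huppert}, the group $Q/V$ has a normal $2$-complement. Then $Q$ has a quotient of order $2$, a contradiction.
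\end{proof}

\section{Algorithms for number fields and permutation groups}\label{sec:tools}

This section gathers the outside results that we use and then applies them to construct $X$ and $\Gamma$. A quantity is \emph{small} if it is bounded by a polynomial in $\|f\|$, where the polynomial may depend on the fixed integer $d$. A number field $E\subseteq\CC$ is given by an algebraic integer $\theta_E$ that generates it, specified by its minimal polynomial and an approximation. We call $E$ small if this polynomial has small length.

\begin{thm}[\cite{LLL,Landau,LM}; see also {\cite[\S3]{Lenstra}}]\label{thm:factor}
In deterministic polynomial time one can factor a polynomial over a given number field, and one can find a maximal chain of subfields of a given number field.
\end{thm}

Given generators of a permutation group, one can compute in polynomial time its order, pointwise stabilizers, normal closures and commutator subgroup \cite{FHL}, as well as its Sylow subgroups \cite{Kantor}. In particular one can compute $N_p(H)$ and $N_p(H)'$ from $H$.

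\begin{thm}[\cite{BCP}; see also \cite{GSS}]\label{thm:BCP}
For each $d$ there is a constant $c$ such that a primitive permutation group of degree $m$ with no section $\Alt(d)$ has order at most $m^c$.
\end{thm}

With this bound, the divide-and-conquer algorithm of Luks gives the following.

\begin{thm}[\cite{Luks,BCP}]\label{thm:Luks}
There is an algorithm which, given generators of a permutation group $H$ on a finite set and two colorings of the set, finds the elements of $H$ that carry the first coloring to the second, either as the empty set or as a coset of a subgroup given by generators. For fixed $d$ it runs in polynomial time on groups with no section $\Alt(d)$.
\end{thm}

\begin{thm}[{\cite[Theorems 1.1 and 1.3]{LO}}]\label{thm:LO}
Let $\widetilde Z/Z$ be a cyclic extension of number fields of degree $q>1$, and let $\widetilde Z$ have degree $m$ and absolute discriminant $D$. Let $\pi(x)$ count the unramified primes of $Z$ of norm at most $x$ with a prescribed Frobenius element. Under GRH,
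\[
|\pi(x)-\Li(x)/q|\ll x^{1/2}\log(Dx^m)\qquad(x>2).
\]
Unconditionally, for $\log x\geq10m(\log D)^2$,
\[
|\pi(x)-\Li(x)/q|\leq\Li(x^\beta)/q+c_1x\exp\big(-c_2\sqrt{(\log x)/m}\big).
\]
Here $\beta$ is the possible real zero of $\zeta_{\widetilde Z}$ with $\beta\geq1-1/(4\log D)$, and its term is omitted if there is no such zero. All constants are absolute and positive.
\end{thm}

\begin{lemma}[{\cite[Lemma 10]{Stark}}]\label{lem:Stark}
Suppose that $\widetilde Z$ is reached from $\QQ$ by a chain of Galois extensions and has absolute discriminant $D>1$. Then any real zero $\beta$ of $\zeta_{\widetilde Z}$ with $1-1/(16\log D)\leq\beta<1$ is a zero of the zeta function of a quadratic subfield of $\widetilde Z$.
\end{lemma}

We need these two results in the following form.

\begin{cor}\label{cor:primes}
Let $Z\subset\widetilde Z\subseteq L$, where $Z$ is the top of a simple tower, $\widetilde Z/Z$ is cyclic of prime degree, and $m=[\widetilde Z:\QQ]$ is small. Let $\Delta\neq0$ be an integer of small length. There is a constant $c$ such that at least $x/(3m\log x)$ primes $\ell\leq x$ with $\ell\nmid\Delta$ are norms of primes of $Z$ that are inert in $\widetilde Z$, provided that either
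\begin{enumerate}
\item[\rm(1)] GRH holds and $x\geq\|f\|^c$, or
\item[\rm(2)] $\log x\geq(\|f\|/\delta(f))^c$.
\end{enumerate}
\end{cor}

\begin{proof}
Only primes dividing $\disc f$ ramify in $\widetilde Z$. Hensel's bound \cite[\S1]{Serre} gives $\log D\leq m\sum_{\ell\mid\disc f}\log(\ell m)$, which is small. By Lemma \ref{lem:Stark} we have $1-\beta\geq\min\{\delta(f),1/(16\log D)\}$. Apply Theorem \ref{thm:LO} to a nontrivial Frobenius element. For $c$ large, it gives $\pi(x)\geq x/(2q\log x)$ in both cases. At most $m(\sqrt x+\log_2|\Delta|)$ of the primes counted have residue degree greater than $1$ or divide $\Delta$, and at most $m/q$ of them lie over any one rational prime. The claim follows after enlarging $c$.
\end{proof}

Next we record how resolvents will be formed.

\begin{defn}
An {\bfseries explicit $G$-set} is a $G$-set $Y$ of small cardinality with a $G$-equivariant injection $v\colon Y\to\OO_L^r$, where $r$ is small. We require that the coordinates of each $v(y)$ have absolute value at most $2^h$ with $h$ small, and that they can be approximated within $2^{-b}$ in time polynomial in $b$ and $\|f\|$. The action of $G$ is not assumed to be known.
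\end{defn}

\begin{lemma}\label{lem:explicit}
For an explicit $G$-set one can find, in polynomial time, an integral linear form $\lambda$ that is injective on $v(Y)$, the polynomial
\[
g_Y(t)=\prod_{y\in Y}\big(t-\lambda(v(y))\big)\in\ZZ[t],
\]
and the orbits of $G$ on $Y$.
\end{lemma}

\begin{proof}
One of the forms $\sum_ka^{k-1}v_k$ with $0\leq a\leq r|Y|^2$ is injective on $v(Y)$. For each $a$ the corresponding product has integer coefficients of small length, which we find by rounding. The form is injective exactly when the product is squarefree. The orbits correspond to the irreducible factors of $g_Y$, and small precision suffices to match roots with factors.
\end{proof}

If $E$ and $F$ are small, then $X_E\times X_F$ is explicit by means of $v(x,y)=(x(\theta_E),y(\theta_F))$. A given $G$-invariant partition of $X_E$ is also explicit: send a block $B$ to the coefficients of $\prod_{x\in B}(t-x(\theta_E))$. In this way we obtain a small generator of the subfield that corresponds to the partition.

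\begin{prop}\label{prop:towers}
Suppose that $G$ has no section $\Alt(d)$. In deterministic polynomial time one can construct a system of small towers such that each irreducible factor of $f$ has a root in a top field, and one can compute $\Gamma$. The group $\Gamma$ has no section $\Alt(d)$.
\end{prop}

\begin{proof}
For each irreducible factor choose a root $\alpha$ and a maximal chain $\QQ=F_0\subset\cdots\subset F_r=\QQ(\alpha)$. Let $M_i$ be the Galois closure of $F_i/F_{i-1}$. Its group is primitive of degree $[F_i:F_{i-1}]$ and is a section of $G$. Since $F_{i-1}\subseteq M_1\cdots M_{i-1}$, the extension $M_1\cdots M_i/M_1\cdots M_{i-1}$ is Galois, and by Theorem \ref{thm:BCP} its degree is at most $[F_i:F_{i-1}]^c$. Hence $M_1\cdots M_r$ has degree at most $n^c$.

We build these fields by adjoining conjugates of the $\theta_{F_i}$ one at a time. Each field on the way has a primitive element which is a combination of those conjugates with integer coefficients at most $n^{2c}$, so all of the fields are small. The group of each step is found by factoring, and a composition series of it refines the step into simple ones.

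Let $W$ be the group of permutations of $X$ that preserve each $X_{E_i}$, commute with $x\mapsto x^-$, and commute with $\Gal(E_i/E_{i-1})$ on $X_{E_i}$. Choosing a point in each fiber identifies $W$ with a direct product of iterated wreath products of the types, which gives generators. The types are sections of $G$, so $W$ has no section $\Alt(d)$. By Lemma \ref{lem:closure} we have $\Gamma\leq W$. Lemma \ref{lem:explicit} colors $X\times X$ by the orbits of $G$, and Theorem \ref{thm:Luks} finds the stabilizer $\Gamma$ of this coloring.
\end{proof}

\section{Relations among cyclic characters}\label{sec:relations}

Fix a system of small towers with known $2$-closure $\Gamma$, and a small integer $e\geq2$. In this section we describe a way to pass from $\Gamma$ to a smaller group that still contains $G$.

\subsection{Weights and relations}

A \emph{character datum} is a Galois extension $\widetilde F/F$ of subfields of a top field, together with a homomorphism $\chi\colon\Gal(\widetilde F/F)\to\ZZ/e\ZZ$. Suppose that a small list of character data is given, and let $I$ be the disjoint union of the sets $X_F$, with one copy for each datum. For $i\in I$ choose $\xi_i\in X_{\widetilde F}$ above $i$. For $\gamma\in\Gamma$, define $\tau_i(\gamma)\in\ZZ/e\ZZ$ by
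\[
\gamma\xi_i=\xi_{\gamma i}\,s,\qquad\tau_i(\gamma)=\chi(s),\qquad s\in\Gal(\widetilde F/F).
\]
Since $\Gamma$ commutes with $\Gal(\widetilde F/F)$, we have
\begin{equation}\label{eq:cocycle}
\tau_i(\gamma_1\gamma_2)=\tau_{\gamma_2i}(\gamma_1)+\tau_i(\gamma_2).
\end{equation}

\begin{defn}
Let $Z$ be a subfield of a top field. A {\bfseries weight over $Z$} is a $G$-invariant function $c\colon X_Z\times I\to\ZZ/e\ZZ$. For $z\in X_Z$ and $\gamma\in\Gamma$ put
\[
\psi_{c,z}(\gamma)=\sum_{i\in I}c(z,i)\tau_i(\gamma).
\]
The weight is a {\bfseries relation} if $\psi_{c,z}$ vanishes on $G_z$ for all $z$.
\end{defn}

Weights are $\Gamma$-invariant by Lemma \ref{lem:closure}(2). Together with \eqref{eq:cocycle}, this shows that
\[
\gamma(z,a)=\big(\gamma z,\ a+\psi_{c,z}(\gamma)\big)
\]
defines an action of $\Gamma$ on $Y_c=X_Z\times\ZZ/e\ZZ$. In particular $\psi_{c,z}$ is a homomorphism on $\Gamma_z$. The weight $c$ is a relation if and only if each $G$-orbit on $Y_c$ maps bijectively to $X_Z$, so it is enough to test one $z$. Note also that any $G_z$-invariant function on $I$ equals $c(z,\cdot)$ for a unique weight $c$.

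\begin{lemma}\label{lem:resolvent}
For every weight $c$, the $G$-set $Y_c$ can be made explicit in polynomial time.
\end{lemma}

\begin{proof}
Let $\Lambda=\ZZ[\zeta]$, where $\zeta$ is a primitive $e$-th root of unity, and let $G$ act on $\OO_L\otimes\Lambda$ through the first factor only. For a datum $(\widetilde F/F,\chi)$, an element $\theta\in\OO_{\widetilde F}$ and $x\in X_{\widetilde F}$, form the Lagrange resolvent
\[
u(x)=\sum_{s\in\Gal(\widetilde F/F)}(xs)(\theta)\otimes\zeta^{-\chi(s)}.
\]
It satisfies $u(xs)=\zeta^{\chi(s)}u(x)$. Take $\theta=\sum_{k<m}b^k\theta_{\widetilde F}^k$, where $m=[\widetilde F:F]$ and $b\in\ZZ$. By Vandermonde's determinant, each complex component of $u(x)$ is a nonzero polynomial in $b$ of degree less than $m$. Hence some $b$ with $0\leq b\leq me[\widetilde F:\QQ]$ makes every $u(x)$ invertible in $L\otimes\Lambda$. We find it by linear algebra in $\widetilde F\otimes\Lambda$.

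Represent the values of $c$ by integers in $[0,e)$, and put
\begin{equation}\label{eq:v}
v(z,a)=\Big(z(\theta_Z),\ \zeta^a\prod_{i\in I}u(\xi_i)^{c(z,i)}\Big).
\end{equation}
We regard the second entry as a vector over $\OO_L$ by means of the power basis of $\Lambda$. The map $v$ is injective because the product is invertible. It is equivariant because $g\,u(\xi_i)=\zeta^{\tau_i(g)}u(\xi_{gi})$ and $c(gz,gi)=c(z,i)$ for $g\in G$. The product has at most $e|I|$ factors, so the conditions on size and approximation hold.
\end{proof}

The product in \eqref{eq:v} may involve many conjugates at once, and yet the resolvent $g_{Y_c}$ has degree only $e[Z:\QQ]$.

\subsection{Finding the relations}

\begin{prop}\label{prop:relations}
Suppose that $Z$ is the top of a simple tower. Generators for the group of relations over $Z$ can be computed by a deterministic algorithm that runs in polynomial time under GRH. They can also be computed by a randomized algorithm with expected time polynomial in $\|f\|$ and $1/\delta(f)$. Both algorithms are always correct.
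\end{prop}

\begin{proof}
Let $z$ be the inclusion of $Z$ in $\CC$, and let $\psi_c$ be the restriction of $\psi_{c,z}$ to $G_z=\Gal(L/Z)$. The weights form a free $\ZZ/e\ZZ$-module whose basis $c_1,\dots,c_m$ consists of the indicator functions of the $G$-orbits on $X_Z\times I$. We want the kernel of the linear map $c\mapsto\psi_c$.

Apply Lemmas \ref{lem:resolvent} and \ref{lem:explicit} to $Y_{c_k}$, and put $\eta_{k,a}=\lambda(v(z,a))$. Each $\eta_{k,a}$ generates the cyclic extension $Z_k/Z$ cut out by $\psi_{c_k}$, and $g\eta_{k,0}=\eta_{k,\psi_{c_k}(g)}$ for $g\in G_z$. Let $\Delta$ be the product of the discriminants of $f$, of the minimal polynomial of $\theta_Z$, and of the $g_{Y_{c_k}}$. Let $\mathfrak l$ be a prime of $Z$ whose norm is a prime $\ell\nmid\Delta$. The value of $\psi_{c_k}$ at the Frobenius of $\mathfrak l$ is the unique $a$ such that
\[
\eta_{k,0}^{\ell}\equiv\eta_{k,a}\pmod{\mathfrak l\OO_{Z_k}}.
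\]
Since $\OO_{Z_k}/(\ell)=\ZZ[\eta_{k,0}]/(\ell)$, we can find $a$ in time polynomial in $\|f\|$ and $\log\ell$.

Each such $\mathfrak l$ thus gives a linear equation satisfied by all relations. Let $B$ be the group of weights that satisfy the equations found so far. Lemmas \ref{lem:resolvent} and \ref{lem:explicit} let us test whether each generator of $B$ is a relation, and we stop when all of them are. The output is then correct.

Suppose that $B$ contains a weight that is not a relation. For a suitable multiple $c$ of it, $\psi_c$ has prime order and cuts out an extension $\widetilde Z/Z$ inside $L$ of degree at most $e$. Any $\mathfrak l$ that is inert in $\widetilde Z$ removes $c$ from $B$. The deterministic algorithm takes the primes $\ell$ in increasing order. It halts by Corollary \ref{cor:primes}(2), and under GRH it halts with $\ell$ small by Corollary \ref{cor:primes}(1).

In its $r$-th round, the randomized algorithm chooses a random integer $\ell\leq2^k$ for each $k\leq r$. If $\ell$ is a prime not dividing $\Delta$, it finds all primes of $Z$ of norm $\ell$ by randomized factoring over $\FF_\ell$ and uses them. Let $k_0$ be the least integer for which $x=2^{k_0}$ satisfies Corollary \ref{cor:primes}(2). Until the algorithm halts, each round with $r\geq k_0$ shrinks $B$ with probability at least $1/(3e[Z:\QQ]k_0)$. The group $B$ can shrink at most $m\log_2e$ times, and the expected cost of round $r$ is polynomial in $r$ and $\|f\|$. This gives the stated bound.
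\end{proof}

We may carry this out for a small number of choices of $e$, of the list of data, and of $Z$. Let $\Gamma^*$ be the subgroup of $\Gamma$ that preserves every $G$-orbit on $Y_c$, for each of the generating relations $c$ so obtained.

\begin{lemma}\label{lem:star}
We have $G\leq\Gamma^*$, and $\psi_{c,z}$ vanishes on $\Gamma^*_z$ for every relation $c$ belonging to one of the choices and every $z$. If $\Gamma$ has no section $\Alt(d)$, then $\Gamma^*$ can be computed from the generating relations in polynomial time.
\end{lemma}

\begin{proof}
The inclusion is clear. For a generating relation $c$, the $G$-orbit of $(z,0)$ contains no other point above $z$, so $\Gamma^*_z$ fixes $(z,0)$. The general case follows by linearity. For the last claim, color the sets $Y_c$ by their $G$-orbits and apply Theorem \ref{thm:Luks} to the action of $\Gamma$ on $X\sqcup\bigsqcup_cY_c$.
\end{proof}

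\section{Determining the Galois group}\label{sec:A}

We now choose character data for which $\Gamma^*$ has no more cyclic composition factors than $G$. Assume that $G$ has no section $\Alt(d)$, and take the towers of Proposition \ref{prop:towers}.

\subsection{The case of a single prime}

Let $p\leq n$ be a prime. By Proposition \ref{prop:fields}(3), the orbits of $N_p(\Gamma)$ and $N_p(\Gamma)'$ determine the fields $E^0$ and $E^1$ for every top field $E$, so we can compute these fields. Let $e$ be the least positive power of $p$ that is at least as large as the degree of every top field. As character data we take all pairs $(E^1/E^0,\chi)$, with $E$ a top field and $\chi$ any homomorphism to $\ZZ/e\ZZ$. As base fields $Z$ we take the fields $E^0$. Proposition \ref{prop:relations} applies to them by Proposition \ref{prop:fields}(1).

The group $N=N_p(G)$ fixes $I$ pointwise. By \eqref{eq:cocycle}, the map $\tau=(\tau_i)_{i\in I}$ is a homomorphism from the pointwise stabilizer of $I$ in $\Gamma$ to $(\ZZ/e\ZZ)^I$, and it carries conjugation to the permutation action on coordinates. Put
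\[
M_p=\tau(N),\qquad R_p=M_p^\perp,
\]
where the annihilator is taken for the standard pairing on $(\ZZ/e\ZZ)^I$. Both are modules for $G/N$, a group of order prime to $p$. A typical element of $R_p$ may have an exponentially large orbit. The next lemma says that $R_p$ is nevertheless generated by elements with small orbits.

\begin{lemma}\label{lem:span}
The group $R_p$ is generated by the vectors $c(z,\cdot)$, where $c$ is a relation over one of the fields $E^0$ and $z\in X_{E^0}$.
\end{lemma}

\begin{proof}
Let $c$ be a weight over $E^0$. We have $N\leq G_z$ with index prime to $p$, and $\psi_{c,z}$ takes values in a $p$-group. So $c$ is a relation if and only if $\psi_{c,z}$ vanishes on $N$, that is, if and only if $c(z,\cdot)\in R_p$. The vectors in the statement are therefore exactly the elements of $R_p$ fixed by some $G_z$. They generate a submodule $R$.

Suppose that $R\neq R_p$, and let $V$ be a simple submodule of $R_p/R$. It is a composition factor of $(\ZZ/e\ZZ)^I$, and hence of $\FF_p^I$. By Maschke's theorem it is a quotient of $\FF_p^I$. Some basis vector has nonzero image in $V$, and that image is fixed by one of the groups $G_z$. Averaging over $G_z/N$ lifts it to a $G_z$-fixed element of $R_p$. This element lies in $R$, a contradiction.
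\end{proof}

\begin{prop}\label{prop:count}
Suppose that $G$ is of abelian type at $p$. Let $G\leq H\leq\Gamma$, and suppose that $\psi_{c,z}$ vanishes on $H_z$ for all relations $c$ over the fields $E^0$ and all $z$. Then $p^{m_p(H)}=|M_p|$.
\end{prop}

\begin{proof}
Let $K^0$ and $K^1$ be the kernels of the actions of $H$ on $\bigsqcup_EX_{E^0}$ and $\bigsqcup_EX_{E^1}$. By Proposition \ref{prop:fields}(1), the order of $H/K^0$ is prime to $p$.

The characters of the abelian group $\Gal(E^1/E^0)$ separate its elements, so $K^1$ is the kernel of $\tau$ on $K^0$. The hypothesis and Lemma \ref{lem:span} give $\tau(K^0)\subseteq R_p^\perp=M_p$. Since $N\leq K^0$, we conclude that $K^0/K^1\simeq M_p$.

Finally, $K^1$ contains $N'$, so by Proposition \ref{prop:fields}(3) these two groups have the same orbits on $X$. As $N'$ has no composition factor of order $p$, Lemma \ref{lem:orbits} shows that $K^1$ has none.
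\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sylow}]
If $p>n$ the answer is $1$. Otherwise $G$ is of abelian type at $p$ by Lemma \ref{lem:type}. We compute $R_p$ from Proposition \ref{prop:relations} and Lemma \ref{lem:span}. Proposition \ref{prop:count} with $H=G$ gives $p^{m_p(G)}=e^{|I|}/|R_p|$. The number $\nu(G)$ equals $\nu(\Gamma)$ by Proposition \ref{prop:nonabelian}, and the latter can be read from the series \eqref{eq:chain} of $\Gamma$. Now use \eqref{eq:order}.
\end{proof}

\subsection{The case when $G$ is an A-group}

\begin{proof}[Proof of Theorem \ref{thm:main}]
An A-group has no section $\Alt(6)$, so we take $d=6$. The algorithms of Proposition \ref{prop:towers} and Lemma \ref{lem:star} are correct for every $G$, and only their time bounds depend on this assumption. If one of them exceeds its bound, we stop and report that $G$ is not an A-group.

Having found $\Gamma$, we use Lemma \ref{lem:orbits} to test whether it is of abelian type at each prime $p\leq n$. If it is not, then $G$ is not an A-group, by Corollary \ref{cor:type} and Lemma \ref{lem:type}. Otherwise $G$ is of abelian type at each of these primes. We then compute the relations for all of them and form $\Gamma^*$.

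By Lemma \ref{lem:star} and Proposition \ref{prop:count}, we have $m_p(\Gamma^*)=m_p(G)$ for $p\leq n$. For $p>n$ both numbers vanish by \eqref{eq:chain}, since every type is a section of $G$. Proposition \ref{prop:nonabelian} gives $\nu(\Gamma^*)=\nu(G)$. Hence $|\Gamma^*|=|G|$, and so $\Gamma^*=G$. Every root of $f$ has the form $x(\alpha)$, where $\alpha$ is one of the chosen roots and $x$ is an embedding of a top field containing it. An element $\gamma\in G$ sends this root to $(\gamma x)(\alpha)$, which gives the required permutations.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:random}]
The two proofs above use GRH only through Proposition \ref{prop:relations}, where we may take the randomized algorithm instead. If $|G|$ is odd, then $L$ has no quadratic subfield and $\delta(f)=1$.
\end{proof}

\section{Composita of fields of degree at most $7$}\label{sec:seven}

Suppose now that the irreducible factors of $f$ have degree at most $7$. Let $L_1,\dots,L_m$ be their splitting fields, with groups $P_j\leq S_7$, and put $P=\prod_jP_j$. We use towers with top fields $L_j$, obtained from composition series of the $P_j$. By Lemma \ref{lem:closure}, the group $\Gamma$ is the subgroup of $P$ that preserves the $G$-orbits on all the sets $X_{L_j}\times X_{L_k}$. The group $P$ has no section $\Alt(8)$, so Theorem \ref{thm:Luks} applies to all of its subgroups.

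Let $e=420$, the exponent of $S_7$. As character data we take all pairs $(L_j/F,\chi)$ with $F\subseteq L_j$. As base fields we take all subfields $Z$ of the $L_j$ that are Galois over $\QQ$. Under GRH we can compute the resulting group $\Gamma^*$ in polynomial time.

\subsection{The group $G$ is normal in $\Gamma^*$}

\begin{lemma}\label{lem:ab}
Let $Z$ be one of the base fields, let $z$ be its inclusion in $\CC$, and put $C_j=\Gal(L_j/L_j\cap Z)$. If $G\leq H\leq\Gamma^*$, then $H_z$ has image $C_j$ in $P_j$. Moreover $H_z$ and $G_z$ have the same image in $\prod_jC_j/C_j'$.
\end{lemma}

\begin{proof}
The first claim holds for $G$ by Galois theory. It follows for $H$ because $H_z$ and $G_z$ have the same orbits on $X_{L_j}$, where $P_j$ acts regularly.

Any character of $\prod_jC_j/C_j'$ is a sum of characters $\chi_j\colon C_j\to\ZZ/e\ZZ$. Let $i_j\in I$ be the inclusion of $L_j\cap Z$, taken in the copy that belongs to $\chi_j$. These points are fixed by $G_z$, so there is a weight $c$ for which $c(z,\cdot)$ is the indicator function of $\{i_1,\dots,i_m\}$. On $H_z$ we have $\psi_{c,z}=\sum_j\chi_j$. By Lemma \ref{lem:star}, a character that vanishes on $G_z$ therefore vanishes on $H_z$.
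\end{proof}

\begin{prop}\label{prop:normal}
The group $G$ is normal in $\Gamma^*$, and $\Gamma^*/G$ is an elementary abelian $2$-group.
\end{prop}

\begin{proof}
We will twice use the following observation. Let $H\leq P$ map onto each $P_j$, and let $K$ be normal in $H$. Then every chief factor of $H$ inside $K$ is $H$-isomorphic to a chief factor of some $P_j$ inside the image of $K$. To see this, filter $K$ by the kernels of the successive projections and apply the Jordan--H\"older theorem.

Put $K=\Gamma^*\cap\prod_jO^2(P_j)$ and $H=GK$. We claim that $H=G$. If not, choose a maximal subgroup $M$ of $H$ containing $G$, and let bars denote images in the primitive action of $H$ on $H/M$. Then $\overline K\neq1$, so $\overline K$ contains a minimal normal subgroup $V$ of $\overline H$. Since $V\not\leq\overline M$, Proposition \ref{prop:nonabelian} shows that $V$ is abelian. As $\overline H$ is primitive, $V$ is its own centralizer and $V\cap\overline M=1$.

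By the observation, $V$ is isomorphic to a chief factor of some $P_j$ inside $O^2(P_j)$. Lemma \ref{lem:S7}(2) gives $|V|\neq2$. Also $H$ acts on $V$ through $P_j$, so the kernel of this action is $H_z$ for one of the base fields $Z\subseteq L_j$. Thus
\[
\overline{H_z}=V\qquad\text{and}\qquad\overline{G_z}\leq V\cap\overline M=1.
\]
By Lemma \ref{lem:ab} we have $H_z=G_z\cdot(H_z\cap\prod_kC_k')$. Hence the normal subgroup $H_z\cap\prod_kC_k'$ of $H$ maps onto $V$. By the observation again, $V$ is isomorphic to a chief factor of some $P_k$ inside $C_k'$. This factor is centralized by $C_k$, which is the image of $H_z$. Lemma \ref{lem:S7}(1) gives $|V|=2$, a contradiction.

Therefore $K\leq G$. The group $\Gamma^*/K$ embeds in $\Pi=\prod_jP_j/O^2(P_j)$. Each factor of $\Pi$ is a section of $D_4\times\ZZ/2\ZZ$, so $\Pi'$ is central and has exponent at most $2$. By Lemma \ref{lem:ab} with $Z=\QQ$, the groups $\Gamma^*$ and $G$ have the same image in $\Pi/\Pi'$. So $\Gamma^*/K$ is the product of $G/K$ with a central subgroup of exponent at most $2$, and the result follows.
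\end{proof}

\subsection{Frobenius elements}

Reduction modulo a prime forgets the labeling of the roots. The resolvents that define $\Gamma^*$ restore it up to an element of $\Gamma^*$. Let $\Delta$ be the product of the discriminants of $f$, of the minimal polynomials of the $\theta_{L_j}$, and of the polynomials $g_Y$, where $Y$ runs over the sets $X_{L_j}\times X_{L_k}$ and the sets $Y_c$ used to define $\Gamma^*$. It has small length.

\begin{lemma}\label{lem:frobenius}
Given $\Gamma^*$, these resolvents and a small prime $\ell\nmid\Delta$, one can compute in polynomial time a $\Gamma^*$-conjugate of a Frobenius element of $\ell$ in $G$.
\end{lemma}

\begin{proof}
Let $\FF$ be the field with $\ell^{420}$ elements, and let $\OO=\bigotimes_j\OO_{L_j}$, on which $P$ acts. A homomorphism $\OO\to\FF$ amounts to a choice of one root in $\FF$ of the minimal polynomial of each $\theta_{L_j}$, and $P$ permutes these homomorphisms simply transitively. Let $\rho_0$ be one that factors through the multiplication map $\OO\to\OO_L$. Then $\rho_0(\sigma a)=\rho_0(a)^\ell$ for a Frobenius element $\sigma\in G$ of $\ell$. We do not know $\rho_0$, but by choosing roots arbitrarily we obtain $\rho=\rho_0\circ w$ for some unknown $w\in P$.

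For each of the sets $Y$, the formula for $\lambda(v(y))$ is a short expression in elements of the rings $\OO_{L_j}$. Read in $\OO$, it defines an element $a(y)$ whose image under $\rho$ we can evaluate. The map $y\mapsto a(y)$ is $P$-equivariant on $X_{L_j}\times X_{L_k}$. It is $\Gamma$-equivariant on $Y_c$, by the calculation following \eqref{eq:v}.

Label the $G$-orbits on $Y$ by the irreducible factors of $g_Y$; these factors remain coprime modulo $\ell$. Color each $y\in X_{L_j}\times X_{L_k}$ by the factor that vanishes at $\rho(a(y))=\rho_0(a(wy))$. This color is the label of the orbit of $wy$. Theorem \ref{thm:Luks} finds $w_1\in P$ such that $w_1y$ and $wy$ have the same label for all such $y$. Then $ww_1^{-1}\in\Gamma$, so after replacing $\rho$ by $\rho\circ w_1^{-1}$ we have $w\in\Gamma$. Repeating this step with the group $\Gamma$ and the sets $Y_c$, we arrange that $w\in\Gamma^*$.

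Finally we find, one coordinate at a time, the unique $\phi\in P$ with $\rho(\phi a)=\rho(a)^\ell$ for all $a\in\OO$. It equals $w^{-1}\sigma w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:seven}]
Let $\Phi$ be the subgroup of $\Gamma^*$ generated by all squares. It is the normal closure of the squares and commutators of a generating set, so we can compute it. By Proposition \ref{prop:normal} we have $\Phi\leq G$.

Let $G_0$ be generated by $\Phi$ and the elements given by Lemma \ref{lem:frobenius} for all primes $\ell\nmid\Delta$ up to the bound of Corollary \ref{cor:primes}(1). Each of these elements is congruent modulo $\Phi$ to a Frobenius element, so $G_0\leq G$. If $G_0\neq G$, then $G_0$ lies in a subgroup of index $2$ of $G$, because $G/\Phi$ is an elementary abelian $2$-group. All the primes used then split in the corresponding quadratic field. This contradicts Corollary \ref{cor:primes} with $Z=\QQ$. Hence $G_0=G$.
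\end{proof}

The degree of the field generated by some of the roots of $f$ is the index of their pointwise stabilizer in $G$. After clearing denominators, Theorems \ref{thm:main} and \ref{thm:seven} therefore have the following consequence.

\begin{cor}\label{cor:composita}
Assume GRH. Let $\alpha_1,\dots,\alpha_m\in\CC$ be algebraic numbers, given by their minimal polynomials and isolating approximations. Suppose either that all of them have degree at most $7$, or that all of their minimal polynomials have A-groups as Galois groups. Then in deterministic polynomial time one can compute $[\QQ(\alpha_1,\dots,\alpha_m):\QQ]$ and decide whether $\alpha_m\in\QQ(\alpha_1,\dots,\alpha_{m-1})$.
\end{cor}

\begin{remark}\label{rem:eight}
We do not know how to treat factors of degree $8$. Both parts of Lemma \ref{lem:S7} are needed for Proposition \ref{prop:normal}, and the second already fails for $\mathrm{SL}_2(\FF_3)\leq S_8$. One might try to repeat the descent by Frobenius elements. However, that step produces a subgroup without producing a resolvent for it, so Lemma \ref{lem:frobenius} cannot be applied a second time.
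\end{remark}

\end{document}
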